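\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bi}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\wedge}
\numberwithin{equation}{section}

\title{Scalar curvature rigidity of Euclidean cone 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

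\begin{document}

\begin{abstract}
We prove that closed orientable Euclidean cone $3$-manifolds with cone angles at most $\pi$ are dihedrally rigid: a conical metric with non-negative scalar curvature whose cone angles are no larger is flat and has the same angles. The singular graph may have vertices, and the underlying manifold may be the $3$-sphere. We also obtain non-negatively curved metrics on the $3$-sphere which are extremal for all area non-increasing maps of non-zero degree, although they admit no isometric immersion into $\R^4$. This gives a partial answer to a question of Goette and Semmelmann.
\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a closed orientable {\em Euclidean cone $3$-manifold}, namely a manifold obtained by gluing Euclidean tetrahedra isometrically along their faces. The metric of $C$ is flat outside a geodesic graph $\Sigma$, and each edge $e$ of $\Sigma$ has a {\em cone angle} $\alpha_e$. When $\alpha_e<2\pi$, the deficit $2\pi-\alpha_e$ plays the role of positive curvature concentrated along $e$. It is natural to ask whether this curvature can be increased without creating negative scalar curvature elsewhere.

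For a convex Euclidean polyhedron, a negative answer is the content of Gromov's dihedral rigidity conjecture \cite{Gro}. It was proved for several combinatorial types by Li \cite{Li}, under a matching angle hypothesis by Brendle \cite{Bre}, and in dimension three by Wang, Xie and Yu, see \cite{WXY} and the references therein. For closed manifolds, Li and Mantoulidis \cite{LM} showed that edges with cone angles at most $2\pi$ cannot produce positive scalar curvature when the Yamabe invariant is non-positive. Their theorem does not apply to $S^3$, which carries many Euclidean cone structures. Most of these are neither doubles of polyhedra nor orbifolds, see e.g.~\cite{Por,PW}. The closed counterpart of Gromov's conjecture reads as follows.

\begin{question}
Let $C$ be a closed orientable Euclidean cone $3$-manifold with cone angles $\alpha_e<2\pi$, and let $g$ be a metric with conical singularities along $\Sigma$, cone angles $\beta_e\leq\alpha_e$ and $\Scal_g\geq0$. Is $g$ flat, with $\beta_e=\alpha_e$?
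\end{question}

There is a related problem in the smooth setting. Extending Llarull's theorem \cite{Lla}, Goette and Semmelmann \cite[Thm.~2.4]{GS} proved the following. Let $(N,g_o)$ be closed and oriented, with non-negative curvature operator and $\chi(N)\neq0$, and let $f:(M,g)\to(N,g_o)$ be an area non-increasing spin map of non-zero $\hat A$-degree. Then $\Scal_g\geq\Scal_{g_o}\circ f$ forces equality. Their statements in odd dimension concern the identity map only, and they left open whether the condition $\chi(N)\neq0$ can be omitted for general maps. Li, Su and Wang \cite{LSW} treated odd-dimensional convex hypersurfaces of Euclidean space by a spectral flow argument, which relies on the embedding.

In this paper, we answer the above question affirmatively when all cone angles of $C$ are at most $\pi$, see Theorem \ref{main}. This is the range occurring in the orbifold theorem \cite{BLP}, and no assumption is made on the topology of $C$ or of $\Sigma$. We do not settle the case of larger angles. In Section \ref{SectDirac}, we reduce the problem to finding a suitable family of flat connections on the complement of $\Sigma$, and we deal with the vertices. The family is constructed in Section \ref{SectLoop}. By results of Porti and Weiss \cite{PW,Wei}, $C$ generally deforms to a spherical orbifold $S^3/\Gamma$. The two factors of $\mathrm{Spin}(4)=\SU(2)\times\SU(2)$ then give two paths of representations, which close up to a loop on $S^3$, and a Borsuk--Ulam argument shows that this loop has non-zero spectral flow. The rigidity theorem is proved in Section \ref{SectMain}. Finally, in Section \ref{SectArea}, we use the same loop to remove the condition on $\chi(N)$ for a class of $3$-dimensional targets which includes one metric on $S^3$ for each hyperbolic two-bridge link, see Theorem \ref{area}. The question of Goette and Semmelmann remains open for general targets.

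The use of spectral flow to produce harmonic spinors goes back to Vafa and Witten \cite{VW}. Our smoothing of the edges, with errors that are small in $L^{3/2}$, is in the spirit of \cite{LM}.

\medskip
{\bf Notation.} All $3$-manifolds are connected and oriented, hence spin, and a spin structure is fixed. Circle components of a graph count as edges. We let $\bi=\mathrm{diag}(i,-i)\in\mathfrak{su}(2)$. The letter $c_0$ denotes positive constants that are independent of the parameters $\eps$ and $t$ used below.

\section{Conical metrics and families of flat connections}\label{SectDirac}
Let $N$ be a closed $3$-manifold, let $\Sigma\subset N$ be a finite graph, and let $X=N\smallsetminus\Sigma$. A {\em model} with cone angles $2\pi\kappa_e$, where $0<\kappa_e\leq1$, is a Euclidean cone metric $\hat g$ on a neighborhood of $\Sigma$ having the form
\[
\hat g=dr^2+\kappa_e^2r^2d\varphi^2+ds^2\quad\mbox{along an edge } e,\qquad
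\hat g=dR^2+R^2h_v\quad\mbox{near a vertex } v.
\]
Here $r$ is the distance from $\Sigma$, the closed form $d\varphi$ has period $2\pi$ on the meridian, $(r,\varphi,s)$ is positively oriented, and the {\em link} $(S_v,h_v)$ is a $2$-sphere with a spherical cone metric.

\begin{definition}
A smooth metric $g$ on $X$ is {\em conical}, with cone angles $2\pi\kappa_e$, if there is a model $\hat g$ with these angles such that
$|\hat\nabla^k(g-\hat g)|_{\hat g}=O(r^{1-k})$ for $k=0,1,2$.
\end{definition}

Cone metrics of constant curvature are conical. To see this, use Fermi coordinates along the edges and normal coordinates at the vertices, and match them by a dilation invariant cut-off.

We now fix a model. For each edge, we choose a $1$-form $\sigma_e$ on $e$ vanishing near the vertices, with $\int_e\sigma_e=2\pi$, and we pull it back to the tube around $e$.

\begin{definition}\label{adm}
Let $0<\kappa^o_e\leq1$. A smooth family $\nabla^t$, $t\in[-1,1]^k$, of flat unitary connections on a Hermitian bundle $E\to X$ is {\em $\kappa^o$-admissible} if the following conditions hold.
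\begin{enumerate}[a$)$]
\item Around each edge there is a unitary frame, independent of $t$, in which
\begin{equation}\label{normal}
\nabla^t=d+i\left(c_e(t)\,d\varphi+\nu_e(t)\,\sigma_e\right),\qquad |c_e(t)|\leq\tfrac12(1-\kappa^o_e),
\end{equation}
where $c_e(t)$ and $\nu_e(t)$ are real diagonal matrices and the bound holds for each entry.
\item Near each vertex $v$, the bundle and these frames are pulled back from the punctured link $S_v\smallsetminus\Sigma$, and $\nabla^t$ is the pull-back of a connection $A_{t,0}$. Moreover, $A_{t,0}$ is part of a smooth family $A_{t,\tau}$, $\tau\in[0,1]$, of flat connections satisfying \eqref{normal}, such that $A_{t,1}$ is independent of $t$ and has all $c_e=0$.
\end{enumerate}
\end{definition}

An admissible family can be regularized as follows. We extend $R$ to a positive function outside the vertices, by truncating the distance from the vertices smoothly at a small constant, and we let $\varrho=r/R$. We fix a smooth non-decreasing function $\psi$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Given $\eps>0$ and $0<\delta'<\delta$, all small, we make two changes:
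\begin{enumerate}[(1)]
\item near each vertex, we replace $A_{t,0}$ with $A_{t,\tau(R)}$, where $\tau(R)=0$ for $R\geq\delta$ and $\tau(R)=1$ for $R\leq\delta'$;
\item along each edge, we replace $d\varphi$ with $\psi(\varrho/\eps)\,d\varphi$ in \eqref{normal}.
\end{enumerate}
The bundle $E$ extends over the edges by means of the given frames. For $R\leq\delta'$, the new connection is flat and independent of $t$ on a simply connected set, so a parallel frame extends $E$ over the vertices. We obtain smooth connections $\nabla^t_\eps$ on $N$.

We call the family {\em essential} if, for all such choices and for every smooth metric on $N$, the Dirac operator twisted by $\nabla^t_\eps$ has non-trivial kernel for some $t$. Suppose that $k=1$ and that $\nabla^{1}_\eps$ and $\nabla^{-1}_\eps$ are gauge equivalent. The family then defines a bundle $\mathcal E\to N\times S^1$, and the spectral flow of the twisted Dirac operators is
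\begin{equation}\label{sf}
\pm\int_{N\times S^1}\ch_2(\mathcal E),
\end{equation}
see \cite[\S7]{APS}. Hence, the family is essential whenever this number is non-zero.

\begin{proposition}\label{analytic}
Let $g$ be a conical metric with cone angles $2\pi\kappa_e$ and $\Scal_g\geq0$. If there exists an essential $\kappa^o$-admissible family with $\kappa_e\leq\kappa^o_e$ for all $e$, then $g$ is flat and $\kappa_e=\kappa_e^o$ for all $e$.
\end{proposition}

\begin{proof}
We construct smooth metrics $g_\eps$ on $N$, and we estimate the endomorphism $\mathcal R$ in the Lichnerowicz formula $D^2=\nabla^*\nabla+\mathcal R$ for the operator twisted by $\nabla^t_\eps$. Recall that a line bundle with curvature $i\theta$ contributes to $\mathcal R$ a term with eigenvalues $\pm|\theta|$, in addition to $\frac14\Scal$.

\smallskip\noindent
{\bf The edges.} Let $n_e=\kappa_e/(1-(1-\kappa_e)\psi)$, a function increasing from $\kappa_e$ to $1$. The metric $n_e(r)^2dr^2+\kappa_e^2r^2d\varphi^2$ is smooth on the plane. Its Gauss curvature $K$ and area form $dA$ satisfy
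\begin{equation}\label{gauss}
K\,dA=(1-\kappa_e)\,d\psi\W d\varphi .
\end{equation}
If $|c|\leq\frac12(1-\kappa_e)$, the curvature of $d+ic\,\psi\,d\varphi$ therefore has norm at most $K/2$. Thus $\mathcal R\geq0$ on the product of this surface with a line.

Let $\chi$ be a cut-off function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, let $\omega=d\varrho/|d\varrho|_{\hat g}$, and choose $\delta=\eps^2$. Near $\Sigma$ we set
\[
g_\eps=\hat g+\left(n_e(\varrho/\eps)^2-1\right)\omega^2+\chi(\varrho/\eps)\,\chi(R/\delta)\,(g-\hat g),
\]
and we let $g_\eps=g$ elsewhere. This metric is uniformly equivalent to $g$, and it is smooth across the edges in the coordinates $(re^{i\varphi},s)$.

Consider a point of $T_\eps=\{\varrho\leq2\eps\}$ and rescale lengths by the value of $(\eps R)^{-1}$ at this point. The rescaled metric and connection differ from the above product by $O(\eps)$ in $C^2$ and in $C^1$, respectively. Consequently, $\mathcal R\geq-c_0\eps^{-1}R^{-2}$ on $T_\eps$.

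Outside $T_\eps$, we have $\mathcal R=\frac14\Scal_g\geq0$ for $R\geq2\delta$. For $\delta\leq R\leq2\delta$, the scalar curvature is $O(1/r)$, hence $O(\eps R^{-2})$.

\smallskip\noindent
{\bf The vertices.} For $R\leq\delta$, we have $g_\eps=dR^2+R^2h_\eps$. The metric $h_\eps$ agrees with $h_v$ except near the cone points, where
\[
h_\eps=n^2d\vartheta^2+\kappa_e^2\sin^2\!\vartheta\,d\varphi^2,\qquad n=n_e(\eps^{-1}\sin\vartheta).
\]
Its curvature there is $n^{-2}+n^{-3}\cot\vartheta\,\partial_\vartheta n\geq1$.

We choose $\delta'=2^{-j}\delta$ with $j$ so large that $\tau(R)$ can be taken with $|R\,\tau'(R)|\leq\eps^2$. The derivative in $\tau$ of the regularized connection on $(S_v,h_\eps)$ is $O(\eps^{-1})$. Thus, the variation of $\tau$ contributes only $O(\eps R^{-2})$ to the curvature, and the previous bounds persist for $\delta'\leq R\leq\delta$.

For $R\leq\delta'$, the connection is trivial. There is a smooth path $h^\lambda$ of metrics with curvature at least $1$ joining $h_\eps$ to a round metric $h^1$ of curvature $1$. Indeed, write $h_\eps=e^{2\phi}h^1$. The metrics $e^{2\lambda \phi}h^1$, $\lambda\in[0,1]$, have positive curvature, so it suffices to scale down, follow this path, and scale up again. We redefine $g_\eps$ for $R\leq\delta'$ as $dR^2+R^2h^{\lambda(R)}$, where $\lambda$ runs through the path slowly as a function of $\log R$. If the variation is slow enough, then $\Scal\geq-\eps R^{-2}$ and $\Delta R\geq\frac32R^{-1}$. Near the vertex, $g_\eps$ is now Euclidean, so it is a smooth metric on $N$.

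Summing up, for all $t$ we have
\begin{equation}\label{Rbound}
\mathcal R\geq-\frac{c_0}{\eps R^2}\,\mathbf 1_{T_\eps\cap\{R\geq\delta'\}}-\frac{c_0\,\eps}{R^2}.
\end{equation}

\smallskip\noindent
{\bf The limit.} Let $\|u\|_1^2=\int_N(|\nabla u|^2+u^2)$, computed with respect to $g_\eps$. Near a vertex, $g_\eps$ is uniformly equivalent to the metric obtained by omitting the term $g-\hat g$. For the latter, $|\nabla R|=1$ and $\mathrm{div}(R^{-1}\nabla R)\geq\frac12R^{-2}$. Integration by parts gives the Hardy inequality
\begin{equation}\label{hardy}
\int_NR^{-2}u^2\leq c_0\|u\|_1^2 .
\end{equation}
On a dyadic shell around a vertex contained in $\{R\geq\delta'\}$, the set $\{\varrho\leq\eta\}$ has volume $O(\eta^2R^3)$, and the Sobolev inequality gives $\|u\|_{L^6}^2\leq c_0\int(|\nabla u|^2+R^{-2}u^2)$. The same holds away from the vertices. Applying H\"older's inequality, summing over the shells and using \eqref{hardy}, we get
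\begin{equation}\label{tube}
\int_{\{\varrho\leq\eta,\ R\geq\delta'\}}R^{-2}u^2\leq c_0\,\eta^{4/3}\|u\|_1^2 .
\end{equation}

Since the family is essential, there exist $t_\eps$ and a harmonic twisted spinor $\Psi_\eps$ of unit $L^2$-norm. The Lichnerowicz formula, Kato's inequality and \eqref{Rbound}--\eqref{tube} yield
\[
\int_N|\nabla\Psi_\eps|^2\leq c_0\,\eps^{1/3}\Big(1+\int_N|\nabla\Psi_\eps|^2\Big),
\]
so the left-hand side tends to zero with $\eps$. By \eqref{hardy} and \eqref{tube}, the $L^2$-mass of $\Psi_\eps$ cannot concentrate on $\Sigma$. Along a subsequence, $t_\eps\to t$ and $\Psi_\eps$ converges in $L^2_{\mathrm{loc}}(X)$ to a non-zero section that is parallel for $\nabla^g\otimes\nabla^t$. As $\nabla^t$ is flat, $(X,g)$ locally admits parallel spinors. Hence $g$ is Ricci flat, and therefore flat.

Finally, along meridians shrinking to a point of $e$, the spinor holonomy of $g$ converges to that of $\hat g$, whose eigenvalues are $e^{\pm i\pi(1-\kappa_e)}$. The holonomy of $\nabla^g\otimes\nabla^t$ has eigenvalue $1$. Thus $\pi(1-\kappa_e)\equiv\pm2\pi c$ modulo $2\pi$, for some entry $c$ of $c_e(t)$. Both sides lie in $(-\pi,\pi)$, whence $1-\kappa_e=2|c|\leq1-\kappa_e^o$, and $\kappa_e=\kappa_e^o$.
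\end{proof}

\section{A loop of flat connections on a branched covering}\label{SectLoop}
Let $C$ be a closed Euclidean cone $3$-manifold with cone angles $\alpha_e\leq\pi$, underlying manifold $N$ and singular graph $\Sigma$. The vertices of $\Sigma$ are trivalent, and the three angles at a vertex have sum greater than $2\pi$, see \cite{BLP}. Let $\Pi=\pi_1(X)$, and let $m_e\in\Pi$ be a meridian of $e$. Following \cite{PW}, $C$ is called {\em almost product} if the rotational part of its holonomy preserves a line in $\R^3$, see \cite[\S2]{PW} for the equivalent geometric description.

In this section, we assume that $C$ is not almost product and that $\alpha_e<\pi$ for some $e$. We fix any model along $\Sigma$. The group $\SU(2)\times\SU(2)$ acts on $S^3=\SU(2)$ by $(p,q)\cdot x=pxq^{-1}$. We need the following result.

\begin{theorem}[\cite{PW,Wei}]\label{PWW}
There is a continuous path of conjugacy classes of representations $(\rho_\tau^+,\rho_\tau^-):\Pi\to\SU(2)\times\SU(2)$, $\tau\in[0,1]$, with the following properties. The representation $\rho_0^+=\rho_0^-$ lifts the rotational holonomy of $C$. For $\tau>0$, the pair $(\rho_\tau^+,\rho_\tau^-)$ lifts the holonomy of a spherical cone structure on $(N,\Sigma)$ whose angle along each edge $e$ lies in $[\alpha_e,\pi]$. For $\tau=1$, all angles equal $\pi$.
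\end{theorem}

The initial part of the path is constructed in \cite[\S\S5--6]{PW}, by increasing one of the angles. The pair $(N,\Sigma)$ is not Seifert fibered, since $C$ is not almost product \cite[\S2]{PW}. Thus, the angles can be increased further up to $\pi$ by \cite[\S3.3]{Wei}.

The structure at $\tau=1$ is a spherical orbifold $S^3/\Gamma$, where the finite group $\Gamma\subset\SO(4)$ is the image of the holonomy. Its non-trivial isotropy groups are $\Z_2$ and $\Z_2^2$. Consider the compact semialgebraic set
\[
\mathcal V=\left\{\rho\in\mathrm{Hom}(\Pi,\SU(2))\ \middle|\ |\tr\rho(m_e)|\leq2\cos(\alpha_e/2)\mbox{ for all }e\right\}.
\]
Both factors of a lifted rotation by $\beta$ have trace $\pm2\cos(\beta/2)$. As $\SU(2)$ is connected, Theorem \ref{PWW} shows that $\rho_1^-$ and $\rho_1^+$ lie in the same connected component of $\mathcal V$. They are therefore joined by a semialgebraic path \cite[\S2.5]{BCR}. After a reparametrization that is flat at the finitely many singular points, we obtain a smooth path $\rho_t\in\mathcal V$, $t\in[-1,1]$, with $\rho_{\pm1}=\rho_1^\pm$. We write
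\[
\tr\rho_t(m_e)=2\cos a_e(t),\qquad a_e(t)\in I_e\coloneqq\left[\tfrac{\alpha_e}2,\pi-\tfrac{\alpha_e}2\right],\qquad a_e(\pm1)=\tfrac\pi2 .
\]

\begin{lemma}\label{gauge}
There is a smooth family $B_t$ of flat connections on the trivial $\SU(2)$-bundle over $X$, with holonomy $\rho_t$, such that
\begin{equation}\label{Bt}
B_t=d+\Big(\frac{a_e(t)}{2\pi}\,d\varphi+b_e(t)\,\sigma_e\Big)\bi
\end{equation}
around each edge. Near a vertex with edges $e_1,e_2,e_3$, the connection $B_t$ is the pull-back of $\bar A_{a(t)}$, where $\bar A_a$ is a smooth family of flat connections on the punctured link, parametrized by $a\in I_{e_1}\times I_{e_2}\times I_{e_3}$ and of the form \eqref{Bt} near the punctures.
\end{lemma}
\begin{proof}
As $\alpha_{e_1}+\alpha_{e_2}+\alpha_{e_3}>2\pi$, every point $a$ of the box satisfies the strict triangle inequalities and $a_1+a_2+a_3<2\pi$. Thus, there is a unique $\theta\in(0,\pi)$ with
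\[
\cos a_3=\cos a_1\cos a_2-\sin a_1\sin a_2\cos\theta .
\]
Two elements of $\SU(2)$ with eigenvalues $e^{\pm ia_1}$ and $e^{\pm ia_2}$ have a product with eigenvalues $e^{\pm ia_3}$ precisely when their axes form the angle $\theta$. Hence, the punctured link has a unique representation with these meridian eigenvalues, up to conjugacy. It is irreducible and it depends smoothly on $a$. We realize it by a smooth family $\bar A_a$ in the required form, which is possible because $\SU(2)$ is simply connected.

Now choose any smooth family of flat connections with holonomy $\rho_t$. By irreducibility, near each vertex it is carried to $\bar A_{a(t)}$ by gauge transformations depending smoothly on $t$. Along an edge, $\rho_t(m_e)\neq\pm1$, so the connection splits smoothly into two flat line bundles. Any discrepancy between the frames at the two ends of the edge, or the longitudinal holonomy if the edge is a circle, is diagonal and is absorbed by the term $b_e(t)\sigma_e$. This defines the gauge transformations near $\Sigma$. They extend to $X$, smoothly in $t$, since $\SU(2)$ is $2$-connected.
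\end{proof}

We now pass to the branched covering $S^3\to S^3/\Gamma=N$. Let $\widetilde\Sigma$ and $\widetilde X$ be the preimages of $\Sigma$ and $X$. The group $\Pi'=\pi_1(\widetilde X)$ is the kernel of $\Pi\to\Gamma$. Consequently, $\rho_1$ and $\rho_{-1}$ restrict to the same character $\Pi'\to\{\pm1\}$, which defines a flat real line bundle $\Lambda\to\widetilde X$. Its holonomy along a meridian of $\widetilde\Sigma$ is $\rho_1(m_e)^2=-1$.

Let $(E,\nabla^t)$ be the pull-back of $B_t$, tensored with $\Lambda$. It is a flat $\SU(2)$-bundle. The angular form upstairs is $d\tilde\varphi=\frac12d\varphi$. In suitable frames independent of $t$, we have
\begin{equation}\label{up}
\nabla^t=d+\Big(\Big(\frac{a_e(t)}{\pi}-\frac12\Big)d\tilde\varphi+\big(b_e(t)+\mathrm{const}\big)\sigma_e\Big)\bi .
\end{equation}
Here $|a_e/\pi-\frac12|\leq\frac12(1-\alpha_e/\pi)$. At a vertex, we define $A_{t,\tau}$ by lifting $\bar A_a$ and twisting it with $\Lambda$, as $a$ moves linearly from $a(t)$ to the center $(\frac\pi2,\frac\pi2,\frac\pi2)$ of the box. Therefore, $\nabla^t$ is a $\kappa^o$-admissible family on $(S^3,\widetilde\Sigma)$, with $\kappa^o_e=\alpha_e/\pi$.

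\begin{proposition}\label{loop}
The connections $\nabla^{1}_\eps$ and $\nabla^{-1}_\eps$ are gauge equivalent, and the resulting bundle $\mathcal E\to S^3\times S^1$ satisfies $\int\ch_2(\mathcal E)\neq0$. In particular, the family $\nabla^t$ is essential.
\end{proposition}
\begin{proof}
Since $a_e(\pm1)=\frac\pi2$, the regularization does not change $\nabla^{\pm1}$. These connections are thus flat on all of $S^3$, and they have global parallel $\SU(2)$-frames. The two frames differ by a map $u:S^3\to\SU(2)$, and $\int\ch_2(\mathcal E)=\pm\deg u$.

To describe $u$, let $s_\pm$ be parallel frames of $B_{\pm1}$ on the universal cover of $X$, so that $s_\pm(\gamma x)=s_\pm(x)\rho_{\pm1}(\gamma)^{-1}$ for $\gamma\in\Pi$. Tensoring them with a parallel section of $\Lambda$ gives the parallel frames of $\nabla^{\pm1}$. Hence, we can take $u=s_+^{-1}s_-$, and
\[
u(\gamma x)=\rho_1(\gamma)\,u(x)\,\rho_{-1}(\gamma)^{-1}.
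\]
This means that $u$ is a $\Gamma$-equivariant self-map of $S^3$.

We claim that, for some prime $p$, there is a $p$-subgroup $P\subseteq\Gamma$ having no fixed point in $S^3$. If $|\Gamma|$ has an odd prime factor $p$, any subgroup of order $p$ will do, since the isotropy groups are $2$-groups. Otherwise, we take $P=\Gamma$. If $\Gamma$ fixed a point, then $(N,\Sigma)$ would be the suspension of the link of a point, and $\Pi$ would be generated by loops in a small ball. The Euclidean holonomy of $C$ would then fix a point of $\R^3$. Half the squared distance from that point would descend to a function on $X$ with bounded gradient and with Laplacian equal to $3$. Integrating over the complements of thinner and thinner neighborhoods of $\Sigma$ gives a contradiction, and the claim follows.

Give $S^3$ a $P$-CW structure and replace $u$ with an equivariant cellular approximation. In the induced chain map, the diagonal entries are constant along each $P$-orbit of cells, and every orbit has cardinality divisible by $p$. The Lefschetz number $1-\deg u$ is therefore divisible by $p$. Hence $\deg u\neq0$.
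\end{proof}

\section{Dihedral rigidity for cone angles at most $\pi$}\label{SectMain}
We can now prove our main result.

\begin{theorem}\label{main}
Let $C$ be a closed orientable Euclidean cone $3$-manifold with underlying manifold $N$, singular graph $\Sigma$ and cone angles $\alpha_e\leq\pi$. Let $g$ be a conical metric on $(N,\Sigma)$ with cone angles $\beta_e\leq\alpha_e$ and $\Scal_g\geq0$. Then $g$ is flat and $\beta_e=\alpha_e$ for every edge $e$.
\end{theorem}

\begin{proof}
In each of the cases below, we use a finite covering $\widetilde N\to N$ which is branched with order at most $2$ along the edges of $\Sigma$. The metric $g$ lifts to a conical metric with angles $2\pi\kappa_e$, the Euclidean structure lifts to one with angles $2\pi\kappa_e^o$, and $\kappa_e\leq\kappa_e^o\leq1$. By Proposition \ref{analytic}, it is enough to find an essential $\kappa^o$-admissible family on $\widetilde N$. Notice that every class in $H^1(\widetilde N,\R)$ is represented by a closed form which vanishes near the vertices and is a constant multiple of $\sigma_e$ around each edge. We always use such representatives.

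\smallskip\noindent
{\bf Case 1: all $\alpha_e$ equal $\pi$.} Here $C$ is a flat orbifold, so by Bieberbach's theorem we can take $\widetilde N=T^3$, and $\kappa_e^o=1$. Let $w_1,w_2,w_3$ represent a basis of $H^1(T^3,\Z)$. The connections $d+i\pi\sum t_jw_j$, $t\in[-1,1]^3$, form an admissible family containing all flat unitary line bundles on $T^3$, up to isomorphism. This family is essential. Otherwise, for a product metric on $T^3\times S^1$, the Dirac operators twisted by flat line bundles would all be invertible, whereas their family index is non-zero, see \cite{GL}.

\smallskip\noindent
{\bf Case 2: some $\alpha_e<\pi$, and $C$ is almost product.} The rotational holonomy preserves a line. A meridian reversing this line belongs to an edge of angle $\pi$. Let $\widetilde N$ be the covering of degree at most $2$ on which the line becomes oriented. It is branched exactly along these edges, and its Euclidean structure has a parallel unit vector field $V$. The edges with $\kappa_e^o<1$ are tangent to $V$. They form a non-empty union of closed curves, which we orient by $V$.

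Clifford multiplication by $V$ splits the spinor bundle of the Euclidean structure into two flat line bundles. One of them, say $(E,\nabla)$, has holonomy $e^{-2\pi ic_e}$ along each positively oriented meridian, where $c_e=\frac12(1-\kappa_e^o)$. Thus, $\nabla$ can be put in the form \eqref{normal} with these coefficients. At a vertex, exactly two edges are tangent to $V$, one incoming and one outgoing, and they have the same coefficient $c$. On the link we then have $\nabla=d+ic\,\theta$, where $\theta$ is a closed form equal to $d\varphi$ near these two punctures and to $0$ near the others. We let $A_{t,\tau}=d+i(1-\tau)c\,\theta$.

The real $1$-cycle $Z=\sum c_e\,e$ is non-zero in homology, since it pairs positively with the class of the closed $1$-form dual to $V$. Choose $w$ with integral periods such that $\int_Zw\neq0$. The family $\nabla^t=\nabla+i\pi t\,w$ is admissible, and its ends are gauge equivalent. Since $w$ vanishes near the vertices and the regularized curvature along $e$ is $ic_e\,d\psi\W d\varphi$, the number \eqref{sf} equals $\pm\int_Zw\neq0$. Hence, the family is essential.

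\smallskip\noindent
{\bf Case 3: some $\alpha_e<\pi$, and $C$ is not almost product.} We take $\widetilde N=S^3$ and apply Proposition \ref{loop}.
\end{proof}

Together with the description of constant curvature structures in \cite{PW}, the theorem determines the angles for which positive scalar curvature is possible.

\begin{corollary}
Suppose that $(N,\Sigma)$ carries a Euclidean cone structure which is not almost product, with angles at most $\pi$ and not all equal to $\pi$. Given angles $\beta_e\in(0,\pi)$, there is a conical metric with these angles and positive scalar curvature if and only if there is a spherical cone structure with these angles.
\end{corollary}
\begin{proof}
Let $q$ be the number of edges. By \cite[Thm.~1.3]{PW}, the multiangles of Euclidean structures form a properly embedded hypersurface in $(0,\pi)^q$, whose two complementary components consist of the multiangles of spherical and of hyperbolic structures. By \cite[\S3.3]{Wei}, there are spherical multiangles arbitrarily close to $(\pi,\ldots,\pi)$, so we can choose one, $\beta'$, with $\beta'_e\geq\beta_e$ for all $e$. If $\beta$ is not spherical, the segment from $\beta$ to $\beta'$ contains a Euclidean multiangle $\alpha$, and $\beta_e\leq\alpha_e$. Theorem \ref{main} then excludes positive scalar curvature. The converse is clear.
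\end{proof}

\begin{remark}
Theorem \ref{main} applies to the double of a Euclidean tetrahedron with non-obtuse dihedral angles, where $\Sigma$ is the complete graph on four vertices. The metric $g$ is not required to be invariant under the reflection, so even this case does not follow directly from the dihedral rigidity of polyhedra.
\end{remark}

\begin{remark}
The bound $\alpha_e\leq\pi$ is used in Theorem \ref{PWW}, and again to ensure that the cone angles on the branched covering do not exceed $2\pi$. We do not know whether Theorem \ref{main} holds for all angles smaller than $2\pi$.
\end{remark}

\section{Area-extremal metrics on three-manifolds}\label{SectArea}
In this last section, $C$ satisfies the assumptions of Section \ref{SectLoop}, and $\Sigma$ has no vertices. A tube around a component $e$ of $\Sigma$ is locally the product of a cone with a line. We replace the tip of the cone with any smooth rotationally symmetric cap of non-negative curvature. The new metric has the form
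\[
dr^2+y(r)^2d\varphi^2+ds^2,\qquad y''\leq0,\qquad y'(0)=1,
\]
with $y'=\kappa_e\coloneqq\alpha_e/2\pi$ near the boundary of the tube. We call the resulting metric $g_o$ on $N$ a {\em smoothing} of $C$. It has non-negative curvature operator, and $\Scal_{g_o}=2K$, where $K=-y''/y$ in the tubes and $K=0$ elsewhere.

\begin{theorem}\label{area}
Let $g_o$ be a smoothing of $C$, let $(M,g)$ be a closed connected oriented Riemannian $3$-manifold, and let $f:(M,g)\to(N,g_o)$ be a smooth area non-increasing map of non-zero degree. If $\Scal_g\geq\Scal_{g_o}\circ f$, then equality holds everywhere, and $g$ is flat on $f^{-1}(\{K=0\})$.
\end{theorem}

\begin{proof}
We transfer the loop of Section \ref{SectLoop} to $N$. Let $Q\to X$ be the flat bundle associated with the regular representation of $\Gamma$, and consider the flat connections $B_t\otimes Q$.

Around $e$, the bundle $Q$ is a sum of flat line bundles. Since $m_e$ has order $2$ in $\Gamma$, half of them have meridian holonomy $1$ and half have meridian holonomy $-1$. Let $\mu=a_e(t)/2\pi$. By \eqref{Bt}, in suitable frames $B_t\otimes Q$ has the form \eqref{normal}, where each of the four pairs
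\[
\pm\left(\mu,\ b_e(t)\right),\qquad \pm\left(\mu-\tfrac12,\ b_e(t)\right)
\]
occurs $|\Gamma|/2$ times among the entries of $(c_e,\nu_e)$, up to adding constants to the entries of $\nu_e$. As $a_e(t)\in I_e$, all entries of $c_e$ are bounded in absolute value by $\frac12(1-\kappa_e)$.

We regularize by replacing $d\varphi$ with $\psi\,d\varphi$, where now $\psi=(1-y')/(1-\kappa_e)$. This gives smooth connections $\nabla^t$ on a bundle $W\to N$. They are flat outside the tubes. Identity \eqref{gauss} still holds, so in the tubes their curvature is $i\lambda\,dA$, where $\lambda$ is a real diagonal matrix with
\begin{equation}\label{lam}
|\lambda|\leq\tfrac12K=\tfrac14\Scal_{g_o}.
\end{equation}

The holonomy $\rho_{\pm1}\otimes\mathbb C[\Gamma]$ is induced from the restriction of $\rho_{\pm1}$ to $\Pi'$. The two restrictions coincide, so there is a parallel unitary isomorphism $U$ between $B_{-1}\otimes Q$ and $B_1\otimes Q$. For $t=\pm1$, all entries of $c_e$ equal $\pm\frac14$, and they are determined by the meridian holonomy. Hence, in the given frames, $U$ intertwines $c_e(-1)$ and $c_e(1)$ and depends only on $s$. It follows that $U$ extends to a gauge equivalence between $\nabla^{-1}$ and $\nabla^1$ on $N$. Let $\mathcal W\to N\times S^1$ be the resulting bundle.

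For a loop of this kind, the curvature on the product with $[-1,1]$ is supported in the tubes, where it equals $i\left(d(c_e\psi)\W d\varphi+\nu_e'\,dt\W\sigma_e\right)$. As in the computation of Chern--Simons invariants in \cite{KK}, we obtain
\begin{equation}\label{CW}
\int\ch_2=\pm\sum_e\frac1{2\pi}\int_e\sigma_e\cdot\int_{-1}^1\tr\left(c_e\,\nu_e'\right)dt,
\end{equation}
with a universal sign. For $\mathcal W$, the integrand associated with $e$ is $|\Gamma|\,(2\mu-\frac12)\,b_e'$. For the bundle $\mathcal E\to S^3\times S^1$, formula \eqref{up} gives the integrand $2(2\mu-\frac12)\,b_e'$, and the preimage of $e$ covers $e$ with degree $|\Gamma|/2$. Therefore $\int\ch_2(\mathcal W)=\int\ch_2(\mathcal E)$, which is non-zero by Proposition \ref{loop}.

By \eqref{sf}, the Dirac operators of $(M,g)$ twisted by $f^*\nabla^t$ have spectral flow $\pm\deg f\cdot\int\ch_2(\mathcal W)\neq0$. Thus, one of them admits a non-zero harmonic spinor $\Psi$. Since $f$ is area non-increasing, $|f^*dA|_g\leq1$. The Lichnerowicz formula and \eqref{lam} give
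\[
0\geq\int_M|\nabla\Psi|^2+\frac14\int_M\left(\Scal_g-\Scal_{g_o}\circ f\right)|\Psi|^2 .
\]
Hence, $\Psi$ is parallel and nowhere zero, and $\Scal_g=\Scal_{g_o}\circ f$. At the points of $f^{-1}(\{K=0\})$, the twisting curvature vanishes. There, $\Psi$ is annihilated by the spinor curvature of $g$, which forces the Ricci tensor, and hence the curvature, to vanish.
\end{proof}

\begin{remark}
Every hyperbolic two-bridge knot or link in $S^3$ is the singular locus of a Euclidean cone structure with angle smaller than $\pi$, see \cite{Por}. This structure is not almost product, since the complement is not Seifert fibered \cite[\S2]{PW}. Theorem \ref{area} thus applies to all its smoothings.
\end{remark}

\begin{remark}
A smoothing admits no isometric immersion into $\R^4$, so it is not covered by the result of \cite{LSW} on convex hypersurfaces. Indeed, where $K>0$, the Gauss equation would force the shape operator to have rank $2$, with kernel spanned by $\partial_s$. The integral curves of $\partial_s$ in this region would be complete leaves of the relative nullity foliation. They would then be mapped onto straight lines, contradicting the compactness of $N$.
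\end{remark}

\end{document}
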